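\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Moduli of conjugate units and lattices]{On the moduli of conjugate algebraic units and lattices in solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a monic integer polynomial with constant term $\pm1$ is the multiset of the logarithms of the moduli of its roots. We determine, in every degree and up to scaling, all spectra whose elements have algebraic ratios. They are the multisets of integers that are symmetric about $0$ or are built from triples with sum $0$. This answers a question of Mainenti and Moroianu and shows that an almost abelian solvmanifold of complex dimension $n$ with an invariant $p$-pluriclosed structure, $1\leq p\leq n-2$, is pluriclosed. It also decides which groups $\R^d\rtimes\R$, with a diagonal unimodular action having non-zero algebraic weights, are quasi-isometric to finitely generated groups. We then treat the opposite situation, in which the norm gives the only multiplicative relation among the distinct moduli, and prove that any two multiplicities are equal or differ by a factor of $2$. Together, the two results give all possible multiplicities for roots on three concentric circles.
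\end{abstract}

\maketitle

\section{Introduction}
In \cite{DS}, Dubickas and Smyth describe the algebraic numbers of norm $\pm1$ whose conjugates lie on two circles centred at the origin. Their description has the following consequence.

\begin{theorem}\label{thm:DS}
Let $\alpha$ be an algebraic unit of degree $d$ whose conjugates have exactly two distinct moduli. Then the multiplicities of these moduli are $d/2$ and $d/2$, or $d/3$ and $2d/3$.
\end{theorem}

Restrictions of this kind govern the existence of lattices in solvable Lie groups. For a real $d\times d$ matrix $A$, let $G_A=\R^d\rtimes\R$ be the almost abelian group in which $t\in\R$ acts by $e^{tA}$. By a criterion of Bock \cite{Bock}, it has a lattice exactly when $e^{tA}$ is conjugate to an element of $\mathrm{SL}_d(\Z)$ for some $t\neq0$. A geometric structure on $G_A$ often prescribes the ratios of the real parts of the eigenvalues of $A$ and leaves the imaginary parts free. One must then decide whether an integer polynomial can have roots of the corresponding moduli. This has been done in small dimensions and for particular families, see \cite{Bock,AO,AdBM}.

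A family that has remained undecided appears in the classification of $p$-pluriclosed almost abelian Lie algebras by Mainenti and Moroianu \cite[Section~4]{MM}. It requires a monic integer polynomial of degree $4p+1$ whose roots have moduli
\begin{equation}\label{eq:MM}
\mu^{-2p}\ \text{(once)},\qquad \mu^{1-p}\ \text{(twice)},\qquad \mu\ \text{($4p-2$ times)}
\end{equation}
for some positive $\mu\neq1$. They state the existence of such a polynomial for $p\geq2$ as an open problem. We solve this problem with the exponents in \eqref{eq:MM} replaced by an arbitrary list of real algebraic numbers.

\begin{notation}
A polynomial $P\in\Z[x]$ is \emph{unimodular} if it is monic and $P(0)=\pm1$. It may be reducible and may have repeated roots. If its roots are $\alpha_1,\ldots,\alpha_d$, its \emph{spectrum} is the multiset
$$W(P)=\{\log|\alpha_1|,\ldots,\log|\alpha_d|\}.$$
The \emph{rank} of a multiset is the dimension of its span over $\Q$. Multiplicities are added when we take a union of multisets. For a real square matrix $A$, we write $R(A)$ for the multiset of the real parts of its eigenvalues.
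\end{notation}

\begin{definition}\label{def:types}
A finite multiset $W$ of real numbers is \emph{symmetric} if $W=-W$. It is \emph{cubic} if it is a union of multisets, called \emph{blocks}, of the forms
$$\{0\},\qquad \{a,a,-2a\},\qquad \{a,a,b,b,c,c\},$$
where $a\neq0$ in the second form, and $a,b,c$ are distinct with $a+b+c=0$ in the third.
\end{definition}

Thus a block lists the first coordinates of the distinct rearrangements of a triple with sum $0$. Our first main result says that these two constructions account for everything.

\begin{theorem}\label{thm:rankone}
Let $W$ be a finite multiset of real algebraic numbers. There exist $\kappa>0$ and a unimodular polynomial $P$ with $W(P)=\kappa W$ if and only if $W$ has rank at most $1$ and is symmetric or cubic.
\end{theorem}

For example, quadratic units give $\{1,-1\}$ and units of complex cubic fields give $\{2,-1,-1\}$. The union $\{2,1,-1,-1,-1\}$ is neither symmetric nor cubic, so no positive multiple of it is a spectrum. In terms of Lie groups, we obtain the following.

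\begin{corollary}\label{cor:lattice}
Let $W$ be a finite multiset of real algebraic numbers with sum $0$. The following are equivalent:
\begin{itemize}
\item[(a)] $W$ has rank at most $1$ and is symmetric or cubic;
\item[(b)] $G_A$ has a lattice for some real matrix $A$ with $R(A)=W$.
\end{itemize}
If $0\notin W$ and $D$ is any real matrix with $R(D)=W$ that is diagonalizable over $\C$, then they are also equivalent to:
\begin{itemize}
\item[(c)] $G_D$ is quasi-isometric to a finitely generated group.
\end{itemize}
\end{corollary}

The criterion is a finite combinatorial test. One should not expect a much simpler one, since the decision problem is NP-complete (Remark~\ref{rem:NP}).

We return to the question of Mainenti and Moroianu. Let $\g$ be a real Lie algebra with an integrable complex structure $J$. A \emph{$p$-pluriclosed structure} on $(\g,J)$ is a real $dd^c$-closed $(p,p)$-form that restricts to a positive volume form on every complex subspace of dimension $p$. For $p=1$ this is a pluriclosed, or SKT, metric. It is shown in \cite{MM} that some unimodular almost abelian Lie algebras carry such structures only for particular values of $p$. This cannot happen when there is a lattice.

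\begin{theorem}\label{thm:pluriclosed}
\leavevmode
\begin{itemize}
\item[(a)] For $p\geq2$, no monic integer polynomial has roots with the moduli \eqref{eq:MM}.
\item[(b)] Let $G$ be a simply connected almost abelian Lie group of dimension $2n$ that has a lattice, and let $J$ be an integrable complex structure on its Lie algebra $\g$. Suppose that $(\g,J)$ has a $p$-pluriclosed structure for some $1\leq p\leq n-2$. Then $(\g,J)$ has a Hermitian metric whose fundamental form $\omega$ satisfies $dd^c(\omega^q)=0$ for every $q\geq1$.
\end{itemize}
\end{theorem}

The elements of a spectrum have sum $0$, so a spectrum with $k$ distinct values has rank at most $k-1$. Theorem~\ref{thm:rankone} deals with rank $1$. Our second main result deals with rank $k-1$ and extends Theorem~\ref{thm:DS} to any number of circles.

It also has a geometric form. Given positive integers $m_1,\ldots,m_k$, put
$$H=\{x\in\R^k:\ m_1x_1+\cdots+m_kx_k=0\}.$$
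For a continuous homomorphism $\rho=(\rho_j):H\to\prod_j\mathrm{SO}(m_j)$, let
$$S_\rho=(\R^{m_1}\times\cdots\times\R^{m_k})\rtimes H,$$
where $x\in H$ acts on $\R^{m_j}$ by $e^{x_j}\rho_j(x)$. Each $S_\rho$ acts simply transitively by isometries on a horosphere in the product of the real hyperbolic spaces of dimensions $m_j+1$.

\begin{theorem}\label{thm:maxrank}
Let $k\geq2$ and let $m_1,\ldots,m_k$ be positive integers. The following are equivalent:
\begin{itemize}
\item[(a)] some unimodular polynomial has a spectrum of rank $k-1$ consisting of values $w_1>\cdots>w_k$ with multiplicities $m_1,\ldots,m_k$;
\item[(b)] $S_\rho$ has a lattice for some $\rho$;
\item[(c)] there is a positive integer $t$ such that $m_j\in\{t,2t\}$ for all $j$.
\end{itemize}
\end{theorem}

We do not treat the ranks strictly between $1$ and $k-1$. There are none when $k=3$, and we get a complete list of multiplicities in that case.

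\begin{corollary}\label{cor:three}
Let $m_1,m_2,m_3$ be positive integers. There is a unimodular polynomial whose roots have exactly three moduli, with multiplicities $m_1,m_2,m_3$ from the largest modulus to the smallest, if and only if
$$\frac{m_1}{m_3}\in\left\{\frac12,1,2\right\},\quad\text{or}\quad 2m_3=4m_1+m_2,\quad\text{or}\quad 2m_1=4m_3+m_2.$$
\end{corollary}

Several special cases of our results were known. Besides Theorem~\ref{thm:DS}, Andrada and Origlia \cite{AO} exclude the multisets $\{-2n,1,\ldots,1\}$ with $n\geq2$. The multiplicities $(1,\ldots,1,m)$ in Theorem~\ref{thm:maxrank} correspond to the problem of locally conformally K\"ahler metrics on Oeljeklaus--Toma manifolds, which was solved by Deaconu and Vuletescu \cite{DV}. Albayrak, Ghosh, Knapp, and Nguyen \cite[Lemma~4.1]{AGKN} prove that at most two thirds of the conjugates of a unit of infinite order have the smallest modulus. Applied to the inverses of the roots as well, their bound excludes \eqref{eq:MM} for $p\geq3$, but not for $p=2$.

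We work in the rational Galois module generated multiplicatively by the roots. This is a standard object, see for instance \cite{BDEPS}. The main point in the proof of Theorem~\ref{thm:rankone} is that, in rank $1$, complex conjugation acts on this module as the negative of a reflection. The familiar restriction on the angles in a root system then leaves only two possibilities. For Theorem~\ref{thm:maxrank}, we apply Galois automorphisms to relations $\alpha\overline{\alpha}=\beta\overline{\beta}$ and count where the roots go. This device appears in the work of Boyd \cite{Boyd}, and it is combined with counting in \cite{DS} and \cite[Lemma~4.1]{AGKN}. Our rank hypothesis makes the count exact on every circle.

Section~\ref{sec:aux} sets up the Galois module, constructs the examples, and quotes the facts about Lie groups that we use. Theorems~\ref{thm:rankone}, \ref{thm:pluriclosed}, and \ref{thm:maxrank} are proved, with their corollaries, in Sections~\ref{sec:rankone}, \ref{sec:pluriclosed}, and \ref{sec:maxrank}.

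\section{Auxiliary Results}\label{sec:aux}
\subsection{The Galois Module of the Roots}
For Theorem~\ref{thm:maxrank}(b) we need to allow several matrices at once. Let $M_1,\ldots,M_s$ be commuting elements of $\mathrm{GL}_d(\Z)$. Let $L\subset\C$ be the field generated by their eigenvalues, let $\cG=\mathrm{Gal}(L/\Q)$, and let $\iota\in\cG$ be complex conjugation, which may be trivial.

The joint eigenvalues $\alpha_1,\ldots,\alpha_d\in(L^\times)^s$, listed with their algebraic multiplicities, form a $\cG$-stable multiset. They generate a subgroup $U$ of $(L^\times)^s$, and we put $V=U\otimes_\Z\Q$, written additively. Let $X$ be the multiset of the images of the $\alpha_i$ in $V$. It spans $V$ and is a union of $\cG$-orbits. The homomorphism
$$U\to\R^s,\qquad(\beta_1,\ldots,\beta_s)\mapsto(\log|\beta_1|,\ldots,\log|\beta_s|)$$
extends to a $\Q$-linear map $\ell:V\to\R^s$. We call $\ell(X)$ the \emph{joint spectrum} of $M_1,\ldots,M_s$. If $s=1$ and $M_1$ is the companion matrix of a unimodular polynomial $P$, then $\ell(X)=W(P)$.

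\begin{lemma}\label{lem:module}
With this notation, the following hold.
\begin{itemize}
\item[(a)] No non-zero vector of $V$ is fixed by $\cG$. In particular, every $\cG$-orbit in $V$ has sum $0$.
\item[(b)] We have $\ell\circ\iota=\ell$ and $\ker\ell=\ker(1+\iota)$.
\item[(c)] The dimension of the subspace fixed by $\iota$ is the rank of $\ell(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
The coordinates of an element of $U$ are units, so they have norm $\pm1$. Hence $\sum_{g\in\cG}g$ annihilates $V$. This operator multiplies a fixed vector by $|\cG|$, and (a) follows.

The first assertion of (b) is clear. For $\beta\in U$, the coordinates of $\beta\overline{\beta}$ are the positive numbers $|\beta_j|^2$. Therefore $\beta\overline{\beta}$ has finite order exactly when all $|\beta_j|$ equal $1$. This proves the second assertion for vectors coming from $U$, and every vector has a non-zero multiple of this kind.

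Finally, $V=\ker(1-\iota)\oplus\ker(1+\iota)$. By (b), the map $\ell$ sends the first summand isomorphically onto $\ell(V)$, which is the span of $\ell(X)$.
\end{proof}

\subsection{Polynomials with a Prescribed Spectrum}
\begin{lemma}\label{lem:examples}
Let $W$ be a symmetric or cubic multiset of integers. Then $\kappa W$ is the spectrum of a unimodular polynomial for some $\kappa>0$.
\end{lemma}
\begin{proof}
Put $\epsilon=(3+\sqrt5)/2$. A symmetric multiset is a union of copies of $\{0\}$ and of pairs $\{a,-a\}$. The product of the corresponding polynomials $x-1$ and $(x-\epsilon^a)(x-\epsilon^{-a})$ has spectrum $(\log\epsilon)W$.

Now let $\theta_1>1$ be the real root of $x^3-x-1$. Its other roots $\theta_2,\theta_3$ have modulus $\theta_1^{-1/2}$. Given a triple of integers with sum $0$, form
$$\prod_{(a,b,c)}\bigl(x-\theta_1^a\theta_2^b\theta_3^c\bigr),$$
where $(a,b,c)$ runs over the distinct rearrangements of the triple. The roots of this polynomial are units and its coefficients are symmetric in the $\theta_j$, so it is unimodular. Since
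$$\log|\theta_1^a\theta_2^b\theta_3^c|=\left(a-\frac{b+c}{2}\right)\log\theta_1=\frac{3a}{2}\log\theta_1,$$
its spectrum is $\frac32\log\theta_1$ times the block of the triple. We multiply these polynomials over the blocks of $W$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $k\geq2$ and $n_1,\ldots,n_k\in\{1,2\}$. Some unimodular polynomial has a spectrum of rank $k-1$ consisting of values $w_1>\cdots>w_k$ with multiplicities $n_1,\ldots,n_k$.
\end{lemma}
\begin{proof}
Put $d=n_1+\cdots+n_k$. By Hilbert's irreducibility theorem, the monic rational polynomials of degree $d$ with Galois group $S_d$ are dense among the monic real ones. Hence there is a field $K$ of degree $d$, whose normal closure has group $S_d$, with archimedean places of local degrees $n_1,\ldots,n_k$. Choose an embedding $\sigma_j:K\to\C$ for each place.

By Dirichlet's unit theorem, the vectors $(\log|\sigma_j\eta|)_j$, with $\eta$ a unit of $K$, form a lattice in the hyperplane $\sum n_jx_j=0$. This lattice meets the open cone $x_1>\cdots>x_k$. Choose such a unit $\eta$, put $w_j=\log|\sigma_j\eta|$, and let $P$ be the characteristic polynomial of $\eta$.

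Let $v_1,\ldots,v_d\in V$ be the images of the roots of $P$. Their linear relations form an $S_d$-stable subspace of $\Q^d$. It contains $(1,\ldots,1)$, and it is proper because $\eta$ is not a root of unity. The quotient $\Q^d/\Q(1,\ldots,1)$ is irreducible, so every relation is a multiple of $(1,\ldots,1)$.

Suppose that $\sum r_jw_j=0$ with $r_j\in\Z$. Then $\prod_j(\sigma_j\eta\cdot\overline{\sigma_j\eta})^{r_j}=1$. In this product, each root at the $j$-th place has exponent $2r_j/n_j$. These exponents must all be equal, so $(r_j)$ is proportional to $(n_j)$ and the rank is $k-1$.
\end{proof}

\subsection{Lattices and Complex Structures}
We quote three results on solvable Lie groups. The first is Bock's criterion \cite{Bock}. The second is due to Mostow, see \cite[Chapter~III]{Rag}. The third is part of the quasi-isometric rigidity theorem stated in \cite[Theorem~5.1]{DX}, which rests on work of Eskin, Fisher, and Whyte, of Peng, and of Dymarz.

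\begin{theorem}\label{thm:Lie}
\leavevmode
\begin{itemize}
\item[(1)] The group $G_A$ has a lattice if and only if $e^{tA}$ is conjugate in $\mathrm{GL}_d(\R)$ to an element of $\mathrm{SL}_d(\Z)$ for some $t>0$.
\item[(2)] Let $\Gamma$ be a lattice in a simply connected solvable Lie group $S$ with nilradical $N$. Then $\Gamma$ is cocompact, $\Gamma\cap N$ is a lattice in $N$, and the image of $\Gamma$ is a lattice in $S/N$.
\item[(3)] Let $D$ be a real matrix of trace $0$, diagonalizable over $\C$, with $0\notin R(D)$. If $G_D$ is quasi-isometric to a finitely generated group, then $G_B$ has a lattice for some real matrix $B$ such that $R(B)$ is a positive multiple of $R(D)$.
\end{itemize}
\end{theorem}

Next, let $\g$ be a real Lie algebra of dimension $2n$ with an abelian ideal $\ab$ of codimension $1$ and an integrable complex structure $J$. Put $\ab_J=\ab\cap J\ab$, choose $y\in\ab\setminus\ab_J$, and set $x=-Jy$. As recalled in \cite[Section~2]{MM}, the map $\mathrm{ad}_x$ preserves $\ab_J$, and its restriction $T$ to $\ab_J$ commutes with $J$. Define $\lambda\in\R$ by $[x,y]\in\lambda y+\ab_J$. Let $T^*$ be the derivation of the exterior algebra of $\ab_J^*$ that extends the transpose of $T$.

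The first part of the next statement follows from the formulas for $dd^c$ in \cite[Section~2.3]{MM}. The second is contained in \cite[Main Theorem~(vi)]{MM}.

\begin{theorem}\label{thm:MM}
\leavevmode
\begin{itemize}
\item[(1)] A form on $\g$ is $dd^c$-closed if and only if its restriction $\tau$ to $\ab_J$ satisfies $T^*(T^*+\lambda)\tau=0$.
\item[(2)] If $(\g,J)$ has a $p$-pluriclosed structure with $1\leq p\leq n-2$, then $T$ is diagonalizable over $\C$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm:rankone}}\label{sec:rankone}
The essential step is the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
If the spectrum of a unimodular polynomial has rank $1$, then it is symmetric or cubic.
\end{proposition}
\begin{proof}
Let $\cG,\iota,V,X,\ell$ be attached to the polynomial as in Section~\ref{sec:aux}. By Lemma~\ref{lem:module}(c), the vectors fixed by $\iota$ form a line $\Q e$. By averaging, choose a $\cG$-invariant positive definite symmetric bilinear form $\langle\ ,\ \rangle:V\times V\to\Q$, and scale it so that $\langle e,e\rangle=1$. The map $\iota$ is orthogonal and $\iota^2=1$, so
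$$\iota v=2\langle v,e\rangle e-v\qquad(v\in V).$$
Put $\kappa=\ell(e)$. Since $\ell(v)=\ell(\iota v)$, we get
\begin{equation}\label{eq:ell}
\ell(v)=\kappa\langle v,e\rangle.
\end{equation}
Let $\Phi$ be the $\cG$-orbit of $e$. For $f=ge\in\Phi$, the element $g\iota g^{-1}$ of $\cG$ acts on $V$ as
\begin{equation}\label{eq:reflection}
\iota_f:\ v\mapsto 2\langle v,f\rangle f-v.
\end{equation}
In particular, $\iota_f$ preserves $\Phi$.

\textbf{Case 1:} Suppose that $ge=-e$ for some $g\in\cG$. By \eqref{eq:ell},
$$\ell(gv)=-\kappa\langle gv,ge\rangle=-\ell(v)$$
for every $v\in V$. As $g$ preserves the multiset $X$, the spectrum is symmetric.

\textbf{Case 2:} Suppose that $-e\notin\Phi$. Since $\cG$ is transitive on $\Phi$, no two elements of $\Phi$ are negatives of each other.

Let $f,f'$ be distinct elements of $\Phi$ and put $r=2\langle f,f'\rangle\in\Q$. The vectors $f$ and $f'$ have length $1$ and are not proportional, so $|r|<2$. By \eqref{eq:reflection},
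$$\iota_ff=f,\qquad\iota_ff'=rf-f',\qquad\iota_{f'}f=rf'-f,\qquad\iota_{f'}f'=f'.$$
Hence $\iota_f\iota_{f'}$ preserves the plane spanned by $f$ and $f'$, and its trace on this plane is $r^2-2$. This map has finite order, so its trace is an algebraic integer. It follows that $r\in\{0,1,-1\}$.

If $r=0$, then $\Phi$ contains both $f'$ and $\iota_ff'=-f'$. If $r=1$, then $\Phi$ contains both $\iota_ff'=f-f'$ and $\iota_{f'}f=f'-f$. Neither is possible. Therefore any two distinct elements of $\Phi$ have inner product $-1/2$.

By Lemma~\ref{lem:module}(a), the sum of the elements of $\Phi$ is $0$. Taking the inner product with $e$ gives
$$1-\frac{|\Phi|-1}{2}=0.$$
Thus $\Phi=\{e_1,e_2,e_3\}$ with $e_1=e$ and $e_1+e_2+e_3=0$. Moreover, $\iota e_2=-e_1-e_2=e_3$. The group of permutations of $\Phi$ induced by $\cG$ is transitive and contains a transposition, so it is $S_3$.

Define
$$\pi:V\to\R^3,\qquad\pi(v)=\kappa\bigl(\langle v,e_1\rangle,\langle v,e_2\rangle,\langle v,e_3\rangle\bigr).$$
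The coordinates of $\pi(v)$ have sum $0$, and the first one is $\ell(v)$. Since $\langle gv,e_j\rangle=\langle v,g^{-1}e_j\rangle$, the map $\pi$ is equivariant when $\cG$ acts on $\R^3$ by permuting the coordinates. It therefore maps the orbit $\cG v$ onto the set of all rearrangements of $\pi(v)$, with fibres of equal size. Consequently, the multiset $\ell(\cG v)$ is a union of copies of one block. As $X$ is a union of orbits, the spectrum is cubic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Suppose that $W(P)=\kappa W$. The ratio of two non-zero elements of $W$ is algebraic, and it is a quotient of logarithms of positive algebraic numbers. By the Gelfond--Schneider theorem, such a quotient is either rational or transcendental. Hence $W$ has rank at most $1$. In rank $0$ it is symmetric, and in rank $1$ we apply Proposition~\ref{prop:dichotomy}.

Conversely, if $W$ has rank at most $1$, then a positive multiple of $W$ consists of integers. Scaling preserves both properties in Definition~\ref{def:types}, so Lemma~\ref{lem:examples} applies.
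\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
If $G_A$ has a lattice, then by Theorem~\ref{thm:Lie}(1) the characteristic polynomial of some $e^{tA}$ with $t>0$ is unimodular. Its spectrum is $tR(A)$. Thus Theorem~\ref{thm:rankone} shows that (b) implies (a). Together with Theorem~\ref{thm:Lie}(3), the same argument shows that (c) implies (a).

Assume (a), and take a unimodular $P$ with $W(P)=\kappa W$. Let $M$ be the direct sum of the companion matrices of the irreducible factors of $P$, repeated according to their multiplicities. Over $\R$, it is conjugate to a direct sum of non-zero scalars and of positive multiples of plane rotations. Hence $M^2=e^{2\kappa A}$ for a real matrix $A$ that is diagonalizable over $\C$, and $R(A)=W$. Since $M^2\in\mathrm{SL}_d(\Z)$, the group $G_A$ has a lattice. This proves (b).

This lattice is cocompact, so it is finitely generated and quasi-isometric to $G_A$. Write $W=\{w_1,\ldots,w_d\}$. In a suitable basis, $D$ is the sum of $\mathrm{diag}(w_1,\ldots,w_d)$ and a skew-symmetric matrix commuting with it. The left-invariant metric $dt^2+|e^{-tD}dx|^2$ on $G_D$ is then
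$$dt^2+\sum_{j=1}^de^{-2w_jt}dx_j^2.$$
The same holds for $A$. Hence $G_D$ and $G_A$ are isometric, and (c) follows.
\end{proof}

\begin{remark}\label{rem:NP}
It is NP-complete to decide whether a given list of integers is proportional to a spectrum. By Theorem~\ref{thm:rankone}, the problem is in NP. For hardness we use numerical three-dimensional matching \cite[Problem SP16]{GJ}. Here one is given integers $x_i,y_i,z_i\in(0,B)$ for $1\leq i\leq n$. One asks whether they can be split into triples with sum $B$, each having one entry from each of the three lists.

Let $W$ contain two copies of each of $x_i+4B$, $y_i+12B$, and $z_i-17B$. It has $4n$ positive and $2n$ negative elements, so it is not symmetric. The three kinds of element lie in the intervals $(4B,5B)$, $(12B,13B)$, and $(-17B,-16B)$. A triple with sum $0$ must therefore contain one element of each kind. Hence $W$ is cubic exactly when the matching exists.
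\end{remark}

\section{Proof of Theorem~\ref{thm:pluriclosed}}\label{sec:pluriclosed}
The real parts that can occur for a $p$-pluriclosed algebra are determined in \cite{MM}. We need only the unimodular case, and we include the short computation.

\begin{lemma}\label{lem:sums}
Let $1\leq p\leq N-1$, and let $b_1,\ldots,b_N$ be real numbers with sum $1$. Suppose that the sum of any $p$ of them is $0$ or $1$. Then, up to order, one of the following holds:
\begin{itemize}
\item[(i)] $(b_1,\ldots,b_N)=(1,0,\ldots,0)$;
\item[(ii)] $p\geq2$, $N=2p$, and $(b_1,\ldots,b_N)=\left(\frac1p,\ldots,\frac1p,\frac1p-1\right)$.
\end{itemize}
\end{lemma}
\begin{proof}
Comparing two sums that differ in one index gives $b_i-b_j\in\{0,\pm1\}$. The $b_i$ are not all equal, since $0<p/N<1$. Hence they take exactly two values $\beta$ and $\beta+1$. If the larger one occurs $h$ times, then $1\leq h\leq N-1$ and $N\beta=1-h$. When $h=1$, we obtain (i).

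Suppose that $h\geq2$, so that $-1<\beta<0$. Both $p\beta$ and $N\beta$ are integers, hence so is $(N-p)\beta$. This forces $p\geq2$ and $N-p\geq2$. The number of larger entries among $p$ chosen ones ranges from $\max(0,p+h-N)$ to $\min(p,h)$. The difference between these two bounds is $\min(p,h,N-p,N-h)$, and it must be at most $1$. Therefore $h=N-1$ and $\beta+1=2/N$. Choosing $p$ of the larger entries gives $2p/N=1$, and we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pluriclosed}]
Let $W_p$ consist of $-2p$ once, $1-p$ twice, and $1$ with multiplicity $4p-2$. Its sum is $0$, so a monic integer polynomial with the moduli \eqref{eq:MM} would be unimodular, with spectrum $(\log\mu)W_p$.

The multiset $W_p$ is not symmetric, because $2p\notin W_p$. Suppose it is cubic. Since $-2p$ occurs only once, its block must be $\{p,p,-2p\}$. But $p\notin W_p$ when $p\geq2$. Part (a) now follows from Proposition~\ref{prop:dichotomy}.

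For part (b), we use the notation of Theorem~\ref{thm:MM}. By part (2) of that theorem, the complex vector space $(\ab_J,J)$ has a basis $Z_1,\ldots,Z_{n-1}$ of eigenvectors of $T$. Let $a_j$ be the real part of the eigenvalue of $Z_j$. We have $G\cong G_A$ with $A=\mathrm{ad}_x|_{\ab}$, and
$$R(A)=\{\lambda,a_1,a_1,\ldots,a_{n-1},a_{n-1}\}.$$
By Theorem~\ref{thm:Lie}(1), a positive multiple of $R(A)$ is the spectrum of a unimodular polynomial. In particular,
\begin{equation}\label{eq:trace}
\lambda+2(a_1+\cdots+a_{n-1})=0.
\end{equation}

For $I\subseteq\{1,\ldots,n-1\}$, put $a_I=\sum_{j\in I}a_j$, and let $E_I$ be the complex span of the $Z_j$ with $j\in I$. Let $\tau$ be the restriction to $\ab_J$ of the $p$-pluriclosed structure, and let $|I|=p$. The space $E_I$ is $T$-stable, and $\tau$ restricts to a non-zero form of top degree on it. On such forms, $T^*$ acts as multiplication by the real trace $2a_I$ of $T|_{E_I}$. Theorem~\ref{thm:MM}(1) therefore gives
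\begin{equation}\label{eq:quadratic}
a_I(2a_I+\lambda)=0\qquad\text{whenever $|I|=p$.}
\end{equation}

We claim that, up to order,
\begin{equation}\label{eq:SKT}
(a_1,\ldots,a_{n-1})=(-\lambda/2,0,\ldots,0).
\end{equation}
If $\lambda=0$, then $a_I=0$ whenever $|I|=p$. Since $1\leq p\leq n-2$, the $a_j$ are all equal, and hence zero. If $\lambda\neq0$, then by \eqref{eq:trace} and \eqref{eq:quadratic} the numbers $b_j=-2a_j/\lambda$ satisfy the hypotheses of Lemma~\ref{lem:sums} with $N=n-1$. In case (ii) of that lemma we would have $R(A)=-\frac{\lambda}{2p}W_p$ with $p\geq2$, contrary to part (a). So case (i) holds, which is \eqref{eq:SKT}.

Choose the Hermitian metric for which $x,Z_1,\ldots,Z_{n-1}$ is a unitary basis of $(\g,J)$. Its fundamental form $\omega$ restricts to $\omega_1+\cdots+\omega_{n-1}$ on $\ab_J$, where $\omega_j$ is the area form of the $j$-th coordinate line. We have $T^*\omega_j=2a_j\omega_j$. The restriction of $\omega^q$ is a linear combination of the forms $\bigwedge_{j\in I}\omega_j$ with $|I|=q$. Each of these is an eigenvector of $T^*$ with eigenvalue $2a_I$, which is $0$ or $-\lambda$ by \eqref{eq:SKT}. Theorem~\ref{thm:MM}(1) gives $dd^c(\omega^q)=0$.
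\end{proof}

\section{Proof of Theorem~\ref{thm:maxrank}}\label{sec:maxrank}
\begin{proposition}\label{prop:ratio}
Suppose that the joint spectrum of commuting matrices $M_1,\ldots,M_s\in\mathrm{GL}_d(\Z)$ consists of distinct values $w_1,\ldots,w_k$ with multiplicities $m_1,\ldots,m_k$, and that it has rank $k-1$. Then $m_i/m_j\in\{1/2,1,2\}$ for all $i$ and $j$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:module}(a), we have $\sum m_jw_j=0$. By the rank hypothesis, every rational linear relation among the $w_j$ is a multiple of this one. Fix a $\cG$-orbit $Y$ occurring in $X$, and put
$$F_j=\{v\in Y:\ \ell(v)=w_j\}.$$
Since $Y$ has sum $0$, we also have $\sum|F_j|w_j=0$. Thus $(|F_1|,\ldots,|F_k|)$ is a positive multiple of $(m_1,\ldots,m_k)$. In particular, no $F_j$ is empty, and it suffices to compare the sizes of these sets.

Fix $i$ and $j$. As $m_1+\cdots+m_k\neq0$, the points $w_1,\ldots,w_k$ are affinely independent over $\Q$. So there is a $\Q$-affine function on their span that equals $1$ at $w_i$ and $0$ at the other points. Composing it with $\ell$, we obtain an affine function $\chi:V\to\Q$ whose restriction to $Y$ is the indicator function of $F_i$.

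By Lemma~\ref{lem:module}(b), the involution $\iota$ preserves $F_j$, and the midpoint $z=(v+\iota v)/2$ is the same for all $v\in F_j$. For any $g\in\cG$, we therefore have
\begin{equation}\label{eq:midpoint}
\chi(gv)+\chi(g\iota v)=2\chi(gz)\qquad\text{for all $v\in F_j$.}
\end{equation}
The left-hand side is $0$, $1$, or $2$, so $\chi(gz)\in\{0,1/2,1\}$. Summing \eqref{eq:midpoint} over $v\in F_j$ gives
$$|gF_j\cap F_i|=\chi(gz)\,|F_j|.$$

Since $Y$ is an orbit, we can choose $g$ so that $gF_j\cap F_i$ is non-empty. Its size is then $|F_j|/2$ or $|F_j|$. The same argument, with $i$ and $j$ interchanged and $g$ replaced by $g^{-1}$, shows that this size is also $|F_i|/2$ or $|F_i|$. Hence $|F_i|/|F_j|\in\{1/2,1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxrank}]
The conclusion of Proposition~\ref{prop:ratio} gives (c) with $t=\min_j m_j$, so (a) implies (c). Conversely, assume (c). The $t$-th power of the polynomial given by Lemma~\ref{lem:generic} for $n_j=m_j/t$ satisfies (a).

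Now assume (b), let $\Gamma$ be a lattice in $S_\rho$, and put $d=\sum m_j$. Every non-zero element of $H$ acts with an eigenvalue of modulus different from $1$, so the nilradical of $S_\rho$ is $\R^d$. By Theorem~\ref{thm:Lie}(2), the group $\Gamma\cap\R^d$ is a lattice in $\R^d$, and the image of $\Gamma$ is a lattice in $H$. Let $x^{(1)},\ldots,x^{(k-1)}$ be a basis of the latter. These vectors act on $\Gamma\cap\R^d$ by commuting elements of $\mathrm{GL}_d(\Z)$. Their joint spectrum consists of the points
$$w_j=\bigl(x_j^{(1)},\ldots,x_j^{(k-1)}\bigr),$$
with $w_j$ listed $m_j$ times. A vector $(r_j)$ satisfies $\sum r_jw_j=0$ exactly when it is orthogonal to $H$, that is, proportional to $(m_j)$. So the $w_j$ are distinct and have rank $k-1$, and Proposition~\ref{prop:ratio} gives (c).

Finally, assume (c). Let $K$ be a number field with archimedean completions $K_1,\ldots,K_k$ of degrees $m_j/t$ over $\R$, and let $\sigma_j:K\to K_j$ be the embeddings. Let $\Lambda$ be a torsion-free subgroup of finite index in $\mathcal{O}_K^\times$ whose elements are positive at all real places. By Dirichlet's unit theorem, the map $\eta\mapsto(\log|\sigma_j\eta|)_j$ identifies $\Lambda$ with a lattice in $H$.

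Identify $\R^{m_j}$ with $K_j^t$. An element $\eta\in\Lambda$ acts on this space as $|\sigma_j\eta|$ times the rotation given by the scalar $\sigma_j\eta/|\sigma_j\eta|$. At a real place this rotation is trivial. At a complex place, choose the arguments of these scalars on a basis of $\Lambda$ and extend them linearly to $H$. This defines a homomorphism $\rho$ for which $\mathcal{O}_K^t\rtimes\Lambda$ is a discrete cocompact subgroup of $S_\rho$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Suppose that such a polynomial exists, and let $w_1>w_2>w_3$ be the values of its spectrum $W$. We have
\begin{equation}\label{eq:three}
m_1w_1+m_2w_2+m_3w_3=0,
\end{equation}
so $w_1>0>w_3$, and the rank is $1$ or $2$. In rank $2$, Theorem~\ref{thm:maxrank} gives $m_1/m_3\in\{1/2,1,2\}$. If $W$ is symmetric, then $m_1=m_3$. By Proposition~\ref{prop:dichotomy}, we may therefore assume that $W$ is cubic. Then each $w_j$ belongs to a triple with sum $0$ and with entries in $\{w_1,w_2,w_3\}$.

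If $w_2=0$, such a triple containing $w_1$ shows that $-w_3/w_1\in\{1/2,1,2\}$. By \eqref{eq:three}, this ratio equals $m_1/m_3$.

If $w_2>0$, rescale so that $w_3=-2$. Up to order, the only possible triples are $(4,-2,-2)$, $(1,1,-2)$, and $(w_1,w_2,-2)$. When $w_1+w_2=2$, we have $0<w_2<1<w_1<2$. Only the last triple can then occur, and $m_1=m_2=m_3$. Otherwise $(w_1,w_2)=(4,1)$, and \eqref{eq:three} becomes $2m_3=4m_1+m_2$. The case $w_2<0$ follows on replacing $W$ by $-W$, which interchanges $m_1$ and $m_3$.

For the converse we apply Lemma~\ref{lem:examples}. If $m_3=m_1$, take $m_1$ copies of $\{1,-1\}$ and $m_2$ zeros. If $m_3=2m_1$, take $m_1$ copies of $\{2,-1,-1\}$ and $m_2$ zeros. If $2m_3=4m_1+m_2$, then $m_2$ is even, and we take $m_1$ copies of $\{4,-2,-2\}$ and $m_2/2$ copies of $\{1,1,-2\}$. The two remaining cases are obtained by changing signs.
\end{proof}

\end{document}
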